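\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\bt}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fss}{\mathcal{FS}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\vare}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Big\lVert #1\Big\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator*{\ave}{ave}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{mainproblem}{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
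\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\allowdisplaybreaks

\title[The ideal lattice of $\cL(\ell_p\oplus\ell_q)$ is universal]
{The lattice of closed ideals of operators on $\ell_p\oplus\ell_q$ is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<q<\infty$ we determine the intervals in the lattice of closed ideals of $\cL(\ell_p\oplus\ell_q)$. Up to isomorphism, they are exactly the invariant subspace lattices of sets of operators on Banach spaces of density at most the continuum. They include every finite lattice, and the whole lattice of closed ideals of $\cL(X)$ for every separable Banach space $X$.
\end{abstract}

\maketitle

\section{Introduction}

The compact operators form the only non-trivial closed ideal in the algebra $\cL(\ell_p)$ of bounded operators on $\ell_p$~\cite{gmf}. The next space for which one would like to know all closed ideals is $\ell_p\oplus\ell_q$, $1<p<q<\infty$. Pietsch~\cite[Section 5.3]{pietsch} reduced this task to the study of $\cL(\ell_p,\ell_q)$, and asked whether the list is infinite. Finitely many ideals were located by Milman~\cite{milman}, by Sari, Schlumprecht, Tomczak-Jaegermann and Troitsky~\cite{sstt}, and by Schlumprecht~\cite{sch}. Schlumprecht and Zs\'ak~\cite{sz} then answered Pietsch's question with a chain of $\cont=2^{\aleph_0}$ closed ideals inside the ideal $\fss$ of finitely strictly singular operators. They went on to ask for the number of closed ideals, and about the structure of the lattice that these form.

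The number is now known. Johnson and Schechtman~\cite{js} found $2^\cont$ closed ideals in $\cL(L_p)$ for $1<p\neq2<\infty$. Freeman, Schlumprecht and Zs\'ak~\cite{fsz21} did the same for $\cL(\ell_p\oplus\ell_q)$, by embedding the power set of the continuum in the ordered set of closed ideals. For non-reflexive spaces see~\cite{fsz17,jps}. These theorems show that certain ideals are distinct, but not which other ideals lie between them. The structural question asks for this as well. By an \emph{interval} we mean the set of \emph{all} closed ideals between two given ones.

\begin{mainproblem}
Which lattices occur as intervals of closed ideals of $\cL(\ell_p\oplus\ell_q)$?
\end{mainproblem}

For a set $\cA$ of operators on a Banach space, let $\Lat\cA$ be the lattice of closed subspaces invariant under every member of $\cA$. An interval $[\cJ_0,\cJ_1]$ is a lattice of this kind: take the left and right multiplications on $\cJ_1/\cJ_0$, a space of density at most $\cont$. Our main result says that there is no other restriction.

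\begin{mainthm}\label{A}
Let $1<p<q<\infty$. A lattice is isomorphic to an interval of closed ideals of $\cL(\ell_p\oplus\ell_q)$ if and only if it is isomorphic to $\Lat\cA$ for a set $\cA$ of operators on a Banach space of density at most $\cont$. The interval can always be found inside $\fss$.
\end{mainthm}

The next theorem shows how large this class is.

\begin{mainthm}\label{B}
Let $1<p<q<\infty$. Each of the following is isomorphic to an interval of closed ideals of $\cL(\ell_p\oplus\ell_q)$.
\begin{enumerate}
\item[(i)] The lattice of all closed ideals of any Banach algebra of density at most $\cont$; in particular, that of $\cL(X)$ for any separable Banach space $X$.
\item[(ii)] Any algebraic lattice with at most $\cont$ compact elements; in particular, any finite lattice.
\end{enumerate}
Moreover, every lattice of cardinality at most $\cont$ is isomorphic to a sublattice of the lattice of closed ideals of $\cL(\ell_p\oplus\ell_q)$.
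\end{mainthm}

Thus a description of the ideal lattice for $\ell_p\oplus\ell_q$ would contain one for every separable space. It also follows that the ideal lattices of $\cL(\ell_p\oplus\ell_q)$ and of $\cL(L_p)$, $1<p\neq2<\infty$, satisfy no non-trivial lattice identity (Corollary~\ref{cor:Lp}). To our knowledge, even their distributivity had not been decided. Prescribed lattices have previously been obtained by building a new space for each of them. See Tarbard~\cite{tarbard} for finite chains, Kania and Laustsen~\cite{kl} for other finite examples, and Liu and Shen~\cite{ls}, who realize every finite-dimensional unital algebra as a Calkin algebra. Here the space is fixed and classical.

Section~\ref{sec:def} collects notation and tools. Section~\ref{sec:key} contains the key lemma, which provides vectors on which every operator behaves like its trace. In Section~\ref{sec:main} we construct a bimodule, find all its closed submodules above a certain one, and use the key lemma to show that it is a quotient of a closed ideal of $\cL(\ell_p,\ell_q)$. The two theorems are deduced from this. Section~\ref{sec:problems} lists some questions.

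\section{Definitions and known results}\label{sec:def}

Scalars are real; the complex case needs only the usual changes of notation. We identify operators between sequence spaces with their matrices. We write $r'$ for the index conjugate to $r$, and $x^*\otimes y$ for the operator $x\mapsto\ip{x}{x^*}y$.

\subsection{Ideals and lattices}\label{sub:ideals}

An \emph{ideal} of $\cL(\ell_p,\ell_q)$ is a submodule for the left action of $\cL(\ell_q)$ and the right action of $\cL(\ell_p)$. To a non-zero closed ideal $\cJ$ associate the operators on $\ell_p\oplus\ell_q$ whose corner $\ell_p\to\ell_q$ lies in $\cJ$ and whose other three corners are compact. This is an order isomorphism onto the interval between the compact and the strictly singular operators (\cite[Theorem 5.3.2]{pietsch}, \cite[Section 2]{sch}). So we shall work in $\cL(\ell_p,\ell_q)$. About $\fss$ we need only that it is a closed operator ideal containing the formal inclusions $\ell_r\to\ell_t$ for $r<t$~\cite{milman}.

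Let $P$ be a join-semilattice with least element $0$. An \emph{ideal} of $P$ is a non-empty, downward closed subset that is closed under finite joins. The \emph{algebraic lattices} are, up to isomorphism, the lattices of all ideals of such $P$. The \emph{compact elements} correspond to the elements of $P$.

\subsection{Operators on $\ell_r$}

If $0<t<r$ and $y$ is obtained from $x\in\ell_t$ by deleting the $\kappa$ coordinates of largest modulus, then
\begin{equation}\label{eq:flat}
\norm{y}_r\leq\kappa^{\frac1r-\frac1t}\norm{x}_t\ .
\end{equation}
For vectors in $\ell_r$, $1<r<\infty$, we have
\begin{equation}\label{eq:overlap}
\Bignorm{\sum_i z_i}\leq\Big(\sum_i\norm{z_i}^r\Big)^{\frac1r}+\sum_{i\neq k}\big\lVert\abs{z_i}\wedge\abs{z_k}\big\rVert\ ,\qquad
\big\lVert\abs{z}\wedge\abs{w}\big\rVert^r\leq\ip{\abs z}{\abs w^{r-1}}\ .
\end{equation}
For the first inequality, assign each coordinate to an index $i$ for which $\abs{z_i}$ is largest there.

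Call $A\in\cL(\ell_r)$ \emph{elementary} if each row has at most one non-zero entry. The norm of such a matrix is the supremum of the norms of its columns. The matrices $\abs A=(\abs{A_{ba}})$ and $\hat A=(\abs{A_{ba}}^{r-1})$ are then elementary operators on $\ell_r$ and $\ell_{r'}$, respectively. For $r\neq2$, a \emph{simple} operator is a finite sum of elementary ones. On $\ell_2$ we call every operator simple.

The next lemma is a change of density argument in the spirit of Johnson and Jones~\cite{jj}. The weight is found by Gagliardo's iteration~\cite{gagliardo}.

\begin{lem}\label{lem:sparse}
Let $2<r<\infty$ and $\vare>0$. Every $A\in\cL(\ell_r)$ is the sum of a simple operator and an operator whose columns all have norm at most $\vare$.
\end{lem}

\begin{proof}
Assume $\norm A\leq1$, and put $t=r/2$ and $M=(A_{ba}^2)$. For finitely supported $x\geq0$, averaging over signs gives
\[
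\norm{Mx}_t^t\leq\mathbb E\Bignorm{A\sum_a\pm x_a^{1/2}e_a}_r^r\leq\norm x_t^t\ .
\]
So the monotone map $F(w)=\big(M^*(Mw)^{t-1}\big)^{1/(t-1)}$ does not increase norms on the positive cone of $\ell_t$. Take a strictly positive $w_0\in\ell_t$ and put $w_{k+1}=w_0+\frac12F(w_k)$. This bounded sequence increases to a strictly positive $w$ with $F(w)\leq2w$.

Let $R$ consist of the entries of $A$ with $A_{ba}^2w_a\leq\delta(Mw)_b$. Each row of $A-R$ has at most $1/\delta$ non-zero entries, so $A-R$ is simple. For every $a$,
\[
\sum_b\abs{R_{ba}}^r\leq\sum_bA_{ba}^2\big(\delta(Mw)_b/w_a\big)^{t-1}\leq(2\delta)^{t-1}\ .\qedhere
\]
\end{proof}

\subsection{Free groups}\label{sub:free}

Let $\Delta=\{0,1\}^\bn$. Let $G$ and $G_n$ be the free groups on $\Delta$ and on $\{0,1\}^n$. Truncation of sequences defines a homomorphism $g\mapsto g|n$ from $G$ to $G_n$. On any given finite subset of $G$ it is injective for all large $n$. We let $W_n\subset G_n$ be the set of words of length at most $n$. In each of these groups, $\alpha$ and $\beta$ denote the two generators given by constant sequences.

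De Canni\`ere and Haagerup~\cite{dch} proved that a finitely generated free group carries finitely supported functions $\varphi_\nu\to1$ (pointwise) such that the matrices $(\varphi_\nu(gh^{-1}))_{g,h}$ are Schur multipliers of norm at most $1$ on $\cL(\ell_2)$; see~\cite{bf} for this formulation. Extending by zero from finitely generated subgroups, we get such a net on $G$. By Grothendieck's inequality, each finite submatrix of such a multiplier is, up to an absolute constant, a convex combination of matrices $(a_gb_h)$ with $\abs{a_g},\abs{b_h}\leq1$. Hence the operations $M_\nu$ of entrywise multiplication by $(\varphi_\nu(gh^{-1}))$ are uniformly bounded on all the spaces $\cL(\ell_r(G),\ell_t(G))$, $1<r,t<\infty$.

An action of $G_n$ on a set $I$ is given by permutations $u_w$, $w\in\{0,1\}^n$. An \emph{edge} is a pair $(w,c)$ with $c\in I$. Evaluating a word at a point \emph{uses} this edge if one of the steps is $c\mapsto u_wc$, taken forwards or backwards. For a matrix $X$, let $\Psi(X)$ be the average of $gXg^{-1}$ over $g\in\{1,\alpha^{\pm1},\beta^{\pm1}\}$.

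\begin{lem}\label{lem:perm}
Given $n\geq1$ and $\vare>0$, every sufficiently large finite set $I$ carries an action of $G_n$ with the following properties.
\begin{enumerate}
\item[(i)] Each non-trivial word of length at most $2n$ fixes at most $\vare\abs I$ points.
\item[(ii)] For the Hilbert--Schmidt norm, $\Psi$ has norm at most $\frac9{10}$ on the orthogonal complement of the identity matrix and the all-ones matrix.
\item[(iii)] There do not exist permutations $\sigma,\sigma'$ of $I$, words $h_w\in W_n$ and a set $Z$ of $3\abs I$ edges such that, whenever $(w,\sigma a)\in Z$, we have $u_w\sigma a=\sigma'h_wa$ and the evaluation of $h_w$ at $a$ uses no edge of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the $u_w$ independently and uniformly. We show that each property holds with probability tending to $1$ as $N=\abs I\to\infty$. A given non-trivial word fixes a given point with probability $O(1/N)$, which gives~(i). By the theorem of Bordenave and Collins on tensor squares of random permutation matrices~\cite{bc}, the norm in~(ii) converges in probability to $(1+2\sqrt3)/5<\frac9{10}$. (A spectral gap, which is all we use, goes back to~\cite{fjrst}.)

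For (iii) put $K=2^n$. There are at most $(N!)^2\abs{W_n}^K2^{KN}$ choices of $\sigma,\sigma',(h_w),Z$. Fix one, and let $z_w$ count the edges of $Z$ with label $w$. An action related to these data as in~(iii) is determined by its values on the edges outside $Z$. So there are at most $\prod_wN!/z_w!$ such actions. Since $\prod_wz_w!\geq(3N)!\,K^{-3N}\geq(N!)^3K^{-3N}$, property~(iii) fails with probability at most $\abs{W_n}^K2^{KN}K^{3N}/N!$, which tends to $0$.
\end{proof}

\section{The key lemma}\label{sec:key}

Fix $1<p<p_0<q_0<q<\infty$. We make the same construction on two \emph{sides}, with $(r,r_0)=(q,q_0)$ and with $(r,r_0)=(p',p_0')$. In both cases $1<r_0<r$. The index sets $J_n$ below are common to the two sides, and everything else depends on the side.

\begin{lem}\label{lem:key}
Let $(\vare_n)$ be a sequence in $(0,1)$. There are disjoint finite sets $J_n$ with $\abs{J_n}\geq1/\vare_n$ and, on each side, the following objects:
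\begin{itemize}
\item disjoint finite sets $I_n$ with $\abs{I_n}\to\infty$, and actions of $G_n$ on $I_n$ as in Lemma~\ref{lem:perm} with $\vare=\vare_n$;
\item subsets $S_j\subset I_n$, $j\in J_n$, of a common size $s_n$.
\end{itemize}
Put $I=\bigcup_nI_n$ and $\Gamma=\bigcup_nJ_n\times W_n$, and let $G_n$ fix the points outside $I_n$. For $j\in J_n$ put $y_j=s_n^{-1/r}\mathbf 1_{S_j}$ and $y_j^*=s_n^{-1/r'}\mathbf 1_{S_j}$. Let $\tau_n(A)=\abs{I_n}^{-1}\sum_{a\in I_n}A_{aa}$. Then:
\begin{enumerate}
\item[(i)] $\big\lVert\sum_{(j,g)\in\Gamma}c_{j,g}\,gy_j\big\rVert_r\leq2\norm c_{r_0}$ for all $c\in\ell_{r_0}(\Gamma)$.
\item[(ii)] For every $A\in\cL(\ell_r(I))$ and every $n$, all but at most $\vare_n\abs{J_n}$ of the indices $j\in J_n$ satisfy
\[
\big\lvert\ip{Agy_i}{y_j^*}-\delta_{ij}\tau_n(Ag)\big\rvert\leq\vare_n\norm A\qquad\text{for all }(i,g)\in\Gamma\ .
\]
\end{enumerate}
\end{lem}

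\begin{rem}
Property (ii) requires the sets $S_j$ to overlap heavily, and this rules out an upper $\ell_r$-estimate. The gap between $p$ and $q$ lets us manage with the weaker estimate~(i). That bounded operators cannot adapt themselves to many random vectors is an idea from the constructions of Gluskin~\cite{gluskin} and Mankiewicz~\cite{man}. Redundant random families were used to separate closed ideals in~\cite{fsz17}.
\end{rem}

We first treat a single block. Here $\tau$ is the normalized trace, and $y_j$, $y_j^*$ are defined as above.

\begin{lem}\label{lem:block}
Let $1<\rho<r<\infty$, and let $C$ be a sufficiently large integer. Given $\vare\in(0,1)$, the following holds for all large integers $D$, with $N=D^C$ and $J=\{1,\dots,DN\}$. There are a finite set $I$ with $\abs I\geq N$ and subsets $S_j\subset I$, $j\in J$, of a common size $s$, such that:
\begin{enumerate}
\item[(a)] $\norm{\sum c_jy_j}_r\leq2\norm c_\rho$ for all $c$.
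\item[(b)] $\sum_j\abs{\ip{Ue_j}{y_j^*}}\leq\vare\abs J\norm U$ for all $U\colon\ell_r(J)\to\ell_r(I)$.
\item[(c)] If $\norm z_r\leq1$ and $\eta\geq\vare$, then $\abs{\ip z{y_j^*}}>\eta$ for at most $(2/\eta)^r$ indices $j$.
\item[(d)] If $A$ is a contraction on $\ell_r(I)$, then all but at most $\vare\abs J$ indices $j$ satisfy $\abs{\ip{Ay_i}{y_j^*}-\delta_{ij}\tau(A)}\leq\vare$ for every $i\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=\lceil D^\lambda\rceil$, where $r/\rho'<\lambda<r/r'$. Let $\kappa\geq2D$ be a large fixed power of $D$, and then take $C$ large. In this way we arrange that, as $D\to\infty$,
\begin{equation}\label{eq:par}
D^{\frac1{\rho'}}s^{-\frac1r}\to0\ ,\quad s^{\frac1r}D^{-\frac1{r'}}\to0\ ,\quad D^{\frac1{r'}}\kappa^{\frac1{\rho'}-\frac1{r'}}\to0\ ,\quad Ds^2\kappa^4/N\to0\ .
\end{equation}
Let $I=\{1,\dots,s\}\times\{1,\dots,N\}$, and let the $S_j$ be the graphs of independent, uniformly random functions from the first factor to the second. For fixed $\theta\in(0,1)$, the following hold with probability tending to $1$.
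\begin{enumerate}
\item[(R1)] Each point lies in at most $2D$ of the $S_j$, and each pair of distinct points in at most three.
\item[(R2)] $\abs{\bigcup_{j\in F}S_j}\geq(s-2)\abs F$ whenever $\abs F\leq\kappa$.
\item[(R3)] For no permutation $\pi$ of $I$ are there $\theta\abs J$ disjoint pairs $(j,i)$, $j\neq i$, with $\abs{\pi(S_j)\cap S_i}\geq\theta s$.
\item[(R4)] For each $f\colon I\to[-1,1]$, the mean of $f$ on $S_j$ is within $\theta$ of its mean on $I$ for all but $\theta\abs J$ indices $j$.
\end{enumerate}
Indeed, by Chernoff's inequality and a union bound, (R1) fails with probability at most $sNe^{-D/3}+s^2D^4N^{-2}$. For (R2), expose the $sk$ points of $k$ given sets one at a time. Each repeats an earlier point with conditional probability at most $k/N$, and failure requires $2k$ repeats. This gives the bound $\sum_{k\leq\kappa}(DN)^k(sk^2/N)^{2k}$. In (R3), disjoint pairs give independent events of probability at most $2^s(s/N)^{\theta s}$, and we get the bound $N^{2sN}(N^42^sN^{-\theta s/2})^{\theta DN}$. For (R4), a $\frac\theta4$-net and Hoeffding's inequality give the bound $(9/\theta)^{sN}2^{DN}(2e^{-\theta^2s/8})^{\theta DN}$. All four bounds tend to $0$.

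Fix sets satisfying (R1)--(R4), with $\theta$ to be specified. If $\abs F\leq\kappa$, then (R2) and Hall's theorem give disjoint subsets $S_j\setminus\{a_j,b_j\}$, $j\in F$. So for $\norm z_{r'}\leq1$,
\begin{equation}\label{eq:hall}
\abs{\ip{y_j}z}\leq\xi_j+s^{-\frac1r}\big(\abs{z(a_j)}+\abs{z(b_j)}\big)\quad(j\in F)\ ,\qquad\text{where }\sum_{j\in F}\xi_j^{r'}\leq1\ .
\end{equation}
The same estimate with $r$ and $r'$ interchanged gives (c) for large $D$.

By (R1), the sequence $(\ip{y_j}z)_{j\in J}$ has $\ell_{r'}$-norm at most $(2D)^{1/r'}$. Apply~\eqref{eq:hall} to its $\kappa$ largest terms and~\eqref{eq:flat} to the others. Its $\ell_{\rho'}$-norm is then at most
\[
1+2s^{-\frac1r}(2D)^{\frac1{\rho'}}+(2D)^{\frac1{r'}}\kappa^{\frac1{\rho'}-\frac1{r'}}\ ,
\]
and (a) follows from~\eqref{eq:par} by duality. In (b), the rows of $U$ have $\ell_{r'}$-norm at most $\norm U$. So the sum is at most
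\[
s^{-\frac1{r'}}\sum_{a\in I}\ \sum_{j:\,a\in S_j}\abs{U_{aj}}\leq s^{\frac1r}N(2D)^{\frac1r}\norm U=o(\abs J)\norm U\ .
\]

For (d), choose for each exceptional $j$ an index $i(j)$ at which the inequality fails. By (c), the map $j\mapsto i(j)$ is at most $(1+(2/\vare)^r)$-to-one. It therefore suffices to show that
\[
\Sigma=\sum_{j\in J'}\big\lvert\ip{Ay_{i(j)}}{y_j^*}-\delta_{i(j),j}\tau(A)\big\rvert
\]
is an arbitrarily small multiple of $\abs J$, uniformly over contractions $A$ and injections $j\mapsto i(j)$ defined on subsets $J'\subset J$.

Write $A=A'+A''$, where $A'$ consists of the entries of modulus at least $\eta$. Then $\abs{\tau(A'')}\leq\eta$. Applying~\eqref{eq:hall} to the rows $z_a$ of $A''$ gives
\begin{align*}
\sum_{j\in J'}\abs{\ip{A''y_{i(j)}}{y_j^*}}&\leq s^{-\frac1{r'}}\sum_{a\in I}\ \sum_{j\in J':\,a\in S_j}\abs{\ip{y_{i(j)}}{z_a}}\\
&\leq s^{\frac1r}N\big((2D)^{\frac1r}+4D\eta s^{-\frac1r}\big)=(4\eta+o(1))\abs J\ .
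\end{align*}
The matrix $A'$ has at most $L=\lceil\eta^{-r}+\eta^{-r'}\rceil$ non-zero entries in each row and column. So it is supported on the graphs of $L$ permutations $\pi$, and $\abs{\ip{A'y_i}{y_j^*}}\leq s^{-1}\sum_\pi\abs{\pi(S_j)\cap S_i}$. The pairs $(j,i(j))$ with $i(j)\neq j$ split into three families of disjoint pairs. By (R3) they contribute at most $4\theta L\abs J$. For the indices with $i(j)=j$, the diagonal of $A'$ reproduces $\tau(A')$ with total error at most $3\theta\abs J$, by (R4). The other entries of $A'$ contribute at most $3L\abs I/s=o(\abs J)$, by (R1). Altogether $\Sigma\leq(5\eta+4\theta L+3\theta+o(1))\abs J$. Now choose $\eta$, then $\theta$, then $D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
On each side fix $\rho\in(r_0,r)$. We choose the blocks recursively, with $\abs{J_n}$ increasing and $J_0=\emptyset$. At stage $n$, take $m\geq\abs{J_{n-1}}$ and then $\vare<\vare_n$ such that, on both sides,
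\[
2\abs{W_n}m^{\frac1\rho-\frac1{r_0}}\leq\tfrac12\qquad\text{and}\qquad m^2(2\vare)^{\frac1r}\leq\tfrac12\ .
\]
We shall also require $\vare$ to be small in terms of $\abs{W_n}$ and $\vare_n$. Apply Lemma~\ref{lem:block} on both sides with the same large $C$ and $D$. Call the resulting blocks $I_n$, and give them actions from Lemma~\ref{lem:perm}.

Apply (d) to the operators $h^{-1}g$, $g,h\in W_n$, on both sides, and delete all exceptional indices from $J$. For small $\vare$, the remaining set $J_n$ has at least $\abs J/2$ elements. For distinct $(i,g),(j,h)\in J_n\times W_n$ we have $\ip{gy_i}{hy_j^*}\leq2\vare$. By~\eqref{eq:overlap}, any $m$ of the vectors $gy_i$ in this block satisfy an upper $\ell_r$-estimate with constant $\frac32$. Use this for the $m$ largest coefficients, and use (a) and~\eqref{eq:flat} for the others. This proves (i) in each block. It then holds in general, because the blocks are disjoint and $r_0<r$.

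For (ii), let $\norm A\leq1$. Choose a witness $(i,g)\in J_k\times W_k$ for each exceptional $j\in J_n$. By (d), at most $\abs{W_n}\vare\abs J$ indices have a witness with $k=n$. By (c), a witness with $k\neq n$ serves at most $R=(2/\vare_n)^r$ indices. So at most $R\sum_{k<n}\abs{J_k}\abs{W_k}$ indices have $k<n$.

Suppose that $b$ indices have $k>n$, and select at least $b/R$ of them with distinct witnesses. Let $Ue_j$ be the restriction of $Agy_i$ to $I_n$ for these $j$, and let $Ue_j=0$ otherwise. At most $\abs{J_n}$ witnesses are involved, so $\norm U\leq\frac32$ by the choice of $m$ at the later stages. Hence (b) gives $\vare_nb/R\leq\frac32\vare\abs J$. For small $\vare$ and large $D$, the three counts add up to at most $\vare_n\abs{J_n}$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Until the proof of Theorem~\ref{A} we assume that $p<2$.

Let $E=\ell_1(G\times\Delta)$, with $G$ acting by left translation, and let $e_\delta$ be the unit vector at $(1,\delta)$. Let $\Omega$ be the set of finitely supported functions $G\times\Delta\to[-1,1]$ with rational values. It is a norming subset of $E^*$. Let $\Omega_n$ be the finite set of functions $W_n\times\{0,1\}^n\to[-1,1]$ whose values are rationals with denominator at most $n$. For each $\omega\in\Omega$ and all large $n$, truncation is injective on $\supp\omega$ and carries $\omega$ to an element $\omega|n$ of $\Omega_n$. Choose $\vare_n<1/\abs{\Omega_n}$ so that
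\begin{equation}\label{eq:eps}
\big(\abs{\Omega_n}\abs{W_n}\big)^2\vare_n^{1/r}\to0\qquad\text{for }r=q\text{ and }r=p'\ ,
\end{equation}
and apply Lemma~\ref{lem:key}.

We realize $\ell_q$ and $\ell_{q'}$ on the index set $I$ of the first side, and $\ell_{p'}$ and $\ell_p$ on that of the second. The letter $t$ stands for any of these four exponents, together with its side. The group $G$ acts on each $\ell_t$ by permutation matrices, with $g$ acting on $I_n$ as $g|n$. Fix a free ultrafilter $\cU$ on $\bn$. Put $\tau=\lim_\cU\tau_n$ and, for $Z\subset I$, put $\mu(Z)=\lim_\cU\abs{Z\cap I_n}/\abs{I_n}$. By Lemma~\ref{lem:perm}(i), $\tau(g)=0$ for all $g\neq1$ in $G$.

\subsection{The modules $H_t$}

Let $\mathfrak L_t$ be the ultraproduct along $\cU$ of the matrix spaces $\ell_t(I\times I_n)$, with their norms multiplied by $\abs{I_n}^{-1/t}$. It is an abstract $L_t$-space with dual $\mathfrak L_{t'}$ (see~\cite{heinrich}). Under matrix multiplication, $\cL(\ell_t)$ acts on it contractively on the left, and $G$ acts by lattice isometries on the right. Each $A\in\cL(\ell_t)$ gives an element $\tilde A\in\mathfrak L_t$, whose $n$th term consists of the columns of $A$ indexed by $I_n$.

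Let $H_t$ be the closure of $\{\tilde A:A\text{ is simple}\}$. Suppose $t\neq2$. If $A$ is elementary and $\abs\xi\leq\abs{\tilde A}$, then truncating a representative of $\xi$ shows that $\xi=\tilde B$ with $B$ elementary. So $H_t$ is a band. The duality map preserves the class of elements coming from elementary operators, and hence $H_t^*=H_{t'}$. This last identity also holds for $t=2$.

For $t\geq2$ we put $[A]=\tilde A$. By Lemma~\ref{lem:sparse}, or by definition if $t=2$, this lies in $H_t$ for every $A$. So $H_t$ is a left $\cL(\ell_t)$-module. For $t<2$ we give $H_t=\mathfrak L_t/H_{t'}^\perp$ the quotient module structure, and let $[A]$ be the band projection of $\tilde A$ onto $H_t$. In all cases
\[
B[A]=[BA]\ ,\qquad[A]g=[Ag]\ ,\qquad\norm{[A]}\leq\norm{\tilde A}\ ,\qquad\ip{[A]}{[A']}=\tau(A'^*A)
\]
for $A,B\in\cL(\ell_t)$, $A'\in\cL(\ell_{t'})$ and $g\in G$. The $[g]$ are disjoint unit vectors, so they define an isometry $\iota\colon\ell_t(G)\to H_t$. We put $\iota_A=A\iota$. This operator maps the $g$th unit vector to $[Ag]$, and $\norm{\iota_A}\leq\norm A$.

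\begin{lem}\label{lem:approx}
The identity of $H_t$ is a strong limit of contractions of the form $P=\sum_{l=1}^d\iota_{A_l}\iota_{A_l'}^*$, where $A_l\in\cL(\ell_t)$ and $A_l'\in\cL(\ell_{t'})$ are simple. Each such $P$ commutes with the right action of $G$.
\end{lem}

\begin{proof}
The last assertion is clear. Let $t\neq2$, and let $\xi_i=[B_i]$, $i\leq m$, with $B_i$ elementary. The translates $\xi_ig$, $g\in G$, are pairwise disjoint, because $B_ig$ and $B_ih$ can overlap only in columns $a$ with $ga=ha$. Let $\zeta_i$ be the component of $\abs{\xi_i}$ that is disjoint from all translates of $\xi_1,\dots,\xi_{i-1}$. Then all the $\zeta_ig$ are pairwise disjoint, and the band they generate contains every $\xi_i$.

Hence we can split the $\zeta_i$ into finitely many disjoint components whose translates span a space arbitrarily close to each $\xi_i$. After normalization these components have the form $[A_l]$ with $A_l\geq0$ elementary, and $[\hat A_l]$ are their norming functionals. Then $\sum_l\iota_{A_l}\iota_{\hat A_l}^*$ is a contractive projection onto the closed span of the translates.

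Now let $t=2$. Given $B_1,\dots,B_m$, put $S=\sum_i\iota_{B_i}\iota_{B_i}^*$. For small $c>0$, the contractions $1-(1-cS)^k$ converge strongly to the identity on the closure of the range of $S$, which contains each $[B_i]$. To see that they have the required form, it suffices to show that every $S\iota_A$ equals some $\iota_{A'}$.

The diagonal blocks of $B_i^*A$ define an element of the tracial ultraproduct of the matrix algebras on the $I_n$. Apply to it the trace-preserving conditional expectation onto the von Neumann algebra generated by $G$, and represent the result by a bounded block diagonal operator $C_i$. Then $[C_i]=\iota\iota^*[B_i^*A]$. So $S[A]=[A']$ for $A'=\sum_iB_iC_i$, and $S\iota_A=\iota_{A'}$ by equivariance.
\end{proof}

\subsection{A bimodule and its submodules}

The space $\ell_\infty(\Omega;\cL(H_p,H_q))$ is a Banach bimodule, with $\cL(\ell_q)$ acting on the left and $\cL(\ell_p)$ on the right. For $e\in E$ define an element $T(e)$ of it by
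\[
T(e)_\omega=\sum_{g\in G}\ip{g^{-1}e}\omega\,[g]\otimes[g]\qquad(\omega\in\Omega)\ .
\]
Then $\norm{T(e)}\leq\norm e$ and $gT(e)g^{-1}=T(ge)$. For a closed $G$-invariant subspace $F$ of $E$, let $\cM(F)$ be the closed span of the elements $AT(e)B^*$ with $e\in F$, $A\in\cL(\ell_q)$ and $B\in\cL(\ell_{p'})$. Put $\cM=\cM(E)$. A \emph{submodule} will always be closed and two-sided.

We have $(AT(e)B^*)_\omega=\iota_AD\iota_B^*$, where $D\colon\ell_p(G)\to\ell_q(G)$ is diagonal with entries bounded by $\norm e$. Since $p<q$, inequality~\eqref{eq:flat} gives the following continuity principle.
\begin{enumerate}
\item[(C)] Let $U$ and $U'$ be operators defined on $\ell_q(G)$ and $\ell_{p'}(G)$, and let $D$ be diagonal, all with norms below a fixed bound. Then $\norm{UDU'^*}$ is small whenever $U$ or $U'$ is uniformly small on the unit vector basis.
\end{enumerate}
In particular, on bounded sets of operators, $AT(e)B^*$ depends continuously on $[A]$ and $[B]$.

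Next, there is a contraction $\Phi\colon\cM\to E$ with $\ip{\Phi(v)}\omega=\ip{v_\omega[1]}{[1]}$ for all $\omega\in\Omega$. Indeed, $\Omega$ is norming, and on the generators we can take
\[
\Phi(AT(e)B^*)=\sum_{g\in G}\tau(Ag)\tau(Bg)\,g^{-1}e\ .
\]
This converges absolutely, since $(\tau(Ag))_g\in\ell_{q'}(G)$ and $(\tau(Bg))_g\in\ell_p(G)\subset\ell_q(G)$. The formula shows that
\begin{equation}\label{eq:Phi}
\Phi(T(e))=e\ ,\qquad\Phi(gvg^{-1})=g\Phi(v)\ ,\qquad\Phi(\cM(F))=F\ .
\end{equation}

We first show that an element of $\cM$ can be rebuilt from values of $\Phi$. Approximation properties are used in the same way for slice maps in operator algebras; see~\cite{hk}.

\begin{prop}\label{prop:rebuild}
Every $v\in\cM$ lies in the closed span of the elements $AT(e)B^*$ in which $A$ and $B$ are simple and $e=\Phi(A'vB')$ for some $A'\in\cL(\ell_q)$ and $B'\in\cL(\ell_p)$.
\end{prop}

\begin{proof}
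Let $P$ and $Q$ run through the nets given by Lemma~\ref{lem:approx} on $H_q$ and $H_{p'}$. All columns of $(1-P)\iota_A$ have norm $\norm{(1-P)[A]}$, and similarly for $Q$. By (C), $PvQ^*\to v$ for the generators, and hence for all $v\in\cM$. Now $PvQ^*$ is a finite sum of terms $A\iota w^\natural\iota^*B^*$, where $A,B$ are simple, $w=A'vB'$, and $w^\natural=(\iota^*w_\omega\iota)_\omega$.

We claim that $M_\nu w^\natural\to w^\natural$ in $\ell_\infty(\Omega;\cL(\ell_p(G),\ell_q(G)))$ for all $w\in\cM$. We may take $w=AT(e)B^*$. Then $w^\natural_\omega=aD_\omega b^*$ with $D_\omega$ diagonal, $a=\iota^*\iota_A$ and $b=\iota^*\iota_B$. The $(g,h)$ entries of $a$ and $b$ depend only on $gh^{-1}$. So the operators $a-M_\nu a$ and $b-M_\nu b$ are bounded, and their columns tend to $0$ uniformly. By (C), $w^\natural$ is a limit of the families $\big((M_\nu a)D_\omega(M_\nu b)^*\big)_\omega$. Each of these families is supported on finitely many of the diagonals $\{gh^{-1}=x\}$. For such families the convergence is clear, and the claim follows because the $M_\nu$ are uniformly bounded.

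By~\eqref{eq:Phi}, the $(xh,h)$ entry of $w^\natural_\omega$ is
$\ip{\Phi(h^{-1}x^{-1}wh)}\omega=\ip{h^{-1}\Phi(x^{-1}w)}\omega$. Therefore
\[
\iota(M_\nu w^\natural)\iota^*=\sum_{x\in G}\varphi_\nu(x)\,x\,T\big(\Phi(x^{-1}w)\big)\ ,
\]
which is a finite sum of the required kind.
\end{proof}

Fix $\Delta_0\subset\Delta$ containing $\alpha$ and $\beta$, such that $\Delta_0$ and its complement both have cardinality $\cont$. Let $G_0$ be the subgroup generated by $\Delta_0$. Let $E_0$ be the closed $G$-invariant subspace generated by the vectors $ge-e$ with $g\in G_0$ and $e\in E$. The next result is an analogue of the averaging theorems of Dixmier and of Powers~\cite{powers}.

\begin{prop}\label{prop:average}
If $\cN$ is a submodule of $\cM$ containing $\cM(E_0)$, then $T(\Phi(v))\in\cN$ for all $v\in\cN$.
\end{prop}

\begin{proof}
For $U\in\cU$, let $P_U$ be the projection onto the blocks $I_n$, $n\in U$. An \emph{average} is a member of the convex semigroup generated by the maps $v\mapsto P_UvP_U$, $U\in\cU$, and $v\mapsto gvg^{-1}$, $g\in G_0$. Averages are contractions and preserve submodules. They change $\Phi(v)$ only by elements of $E_0$.

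It suffices to show that every $v\in\cM$ can be moved arbitrarily close to $T(E)+\cM(E_0)$ by an average. Indeed, if the result is close to $T(e)+\cM(E_0)$, then applying $\Phi$ shows that $e$ is close to $\Phi(v)+E_0$. In proving this we are free to apply averages in succession and to make small perturbations. By Proposition~\ref{prop:rebuild}, and since $p'\neq2$, we may take $v$ to be a finite sum of terms $AT(e)B^*$ with $B$ elementary.

\smallskip\noindent\emph{Step 1: reduction to two kinds of terms.}
For $A\in\cL(\ell_t)$ let $m_{nk}=\abs{I_n}^{-1}\sum_{a\in I_n,\,b\in I_k}\abs{A_{ba}}^t$, so that $\sum_km_{nk}\leq\norm A^t$. Colouring $\bn$ greedily with $d$ colours, we can make the sum of $m_{nk}$ over the $k<n$ with the colour of $n$ at most $\norm A^t/d$, for all $n$. A second colouring does the same for $k>n$: colour initial segments in decreasing order, and use compactness. Some $U\in\cU$ is monochromatic for both. For large $d$, the vector $[P_UA]$ is then close to the class of the block diagonal part of $A$. By (C), we may assume that all the $A$ and $B$ are block diagonal.

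Now $B$ has at most $\abs{I_n}$ non-zero entries in the $n$th block. Deleting those of modulus below $\eta$ changes $[B]$ by at most $\eta$ and does not increase $\norm B$. What remains has boundedly many non-zero entries in each row and column. So we may assume that $B=\sigma f$, where $\sigma$ is a permutation preserving the blocks and $f$ is diagonal.

The sets $\{a:\sigma a=ga\}$, $g\in G$, meet pairwise in $\mu$-null sets. So only countably many of them, say $Z_1,Z_2,\dots$, are not null. A diagonal argument gives a set $Z$ with $\mu(Z_i\setminus Z)=0$ for all $i$ and $\mu(Z)=\sum\mu(Z_i)$. By (C), we may discard the part of $f$ on $Z\setminus(Z_1\cup\dots\cup Z_k)$ for large $k$. Since $AT(e)(gf)^*=Ag^{-1}T(ge)(gfg^{-1})$, we are left with finitely many terms of two kinds:
\begin{enumerate}
\item[(I)] $AT(e)(\sigma f)^*$, where $\mu\{a\in\supp f:\sigma a=ga\}=0$ for all $g\in G$;
\item[(II)] $AT(e)f$, where $f$ is diagonal.
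\end{enumerate}
In both, $A$ is block diagonal.

\smallskip\noindent\emph{Step 2: an estimate.}
Let $A$, $B$ and $e$ have norm at most $1$, and let $g_1,\dots,g_m\in G$ and $\kappa\in\bn$. Then
\begin{equation}\label{eq:mix}
\Bignorm{\frac1m\sum_ig_iAT(e)B^*g_i^{-1}}\leq\kappa\sup_{\abs{c_i}\leq1,\ h_i\in G}\Bignorm{\frac1m\sum_ic_i[g_iBh_i]}+\kappa^{\frac1{p'}-\frac1{q'}}\ .
\end{equation}
Indeed, in each coordinate $\omega$, the adjoint of the left-hand operator maps a unit vector to $\frac1m\sum_ig_i\iota_Bz_i$, with $z_i$ in the unit ball of $\ell_{q'}(G)$. Separate the $\kappa$ largest coordinates of each $z_i$ and use~\eqref{eq:flat}.

\smallskip\noindent\emph{Step 3: terms of kind} (I).
Let $\sigma'$ be a permutation preserving the blocks. We claim that, for all but countably many $\gamma\in\Delta$,
\[
\mu\{a\in\supp f:\gamma\sigma a=\sigma'ha\}=0\qquad\text{for all }h\in G\ .
\]
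If not, there are $\delta>0$, $L\in\bn$ and infinitely many $\gamma$ for which this measure exceeds $\delta$ for a word $h=h_\gamma$ of length at most $L$. Take $m\geq3(2L+1)/\delta$ of these $\gamma$. For $\cU$-almost all $n$ their truncations are distinct, and for each of them there are $\delta\abs{I_n}$ points $a\in I_n$ with $\gamma\sigma a=\sigma'h_\gamma a$. By the condition in (I), we may also require that $\sigma a$ is not visited when $h_\gamma$ is evaluated at $a$.

This gives at least $\delta m\abs{I_n}$ edges $(\gamma|n,\sigma a)$. To each of them attach the edges used in the corresponding evaluation. There are at most $L$ of these, all different from the edge itself. A loopless directed graph with out-degrees at most $L$ has an independent set containing a proportion $1/(2L+1)$ of its vertices. So we obtain $3\abs{I_n}$ edges contradicting Lemma~\ref{lem:perm}(iii). The claim follows.

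Given $m$, we can now choose $g_1,\dots,g_m\in\Delta_0$ in turn, using the claim with $\sigma'=g_l\sigma$ for the earlier $l$. In this way $[g_i\sigma fh]$ and $[g_l\sigma fh']$ are disjoint whenever $i\neq l$ and $h,h'\in G$. This can be done for all terms of kind (I) at once. The supremum in~\eqref{eq:mix} is then $O(m^{-1/p})$, so these terms can be made arbitrarily small. The terms of kind (II) turn into finite sums of terms of kind (II).

\smallskip\noindent\emph{Step 4: terms of kind} (II).
Subtracting the mean $\tau_n(f)$ on each block, we write such a term as $\tau(f)AT(e)$ plus a term in which $\tau_n(f)=0$ for all $n$. Consider one of the latter, with $\abs f\leq1$. Let $g$ be the position after $k$ steps of the random walk with steps uniform on $\{1,\alpha^{\pm1},\beta^{\pm1}\}$. The matrix $X_n=(f(a)f(b))_{a,b\in I_n}$ has Hilbert--Schmidt norm at most $\abs{I_n}$. Its projection onto the span of the identity and all-ones matrices has norm $O(\abs{I_n}^{1/2})$. So Lemma~\ref{lem:perm}(ii) gives
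\[
\mathbb E\,\tau(fgfg^{-1})^2=\lim_\cU\abs{I_n}^{-2}\ip{\Psi^k(X_n)}{X_n}\leq(9/10)^k\ .
\]
Take $g_1,\dots,g_m$ to be independent copies of $g$ with $k$ large, and put $f_i=g_ifg_i^{-1}$. With positive probability, $\abs{\tau(f_if_l)}\leq1/m$ for all $i\neq l$ and for all the finitely many $f$ concerned.

We have $[g_ifh_i]=[f_ig_ih_i]$. In $\mathfrak L_2$, the inner product of the $i$th and $l$th of these matrices is either $\tau(f_if_l)$ or $0$. So the averages on the right of~\eqref{eq:mix} have squared $\mathfrak L_2$-norm at most $2/m$. Their entries are bounded by $1$ and $p'>2$, so their norm in $H_{p'}$ is at most $(2/m)^{1/p'}$. Thus these terms too can be made arbitrarily small.

\smallskip\noindent\emph{Step 5: the remaining terms.}
We are left with a finite sum of terms $AT(e)$ with $A$ block diagonal. Averaging over $k$ steps of the random walk turns $AT(e)$ into $\Psi^k(A)T(e)$ modulo $\cM(E_0)$. The normalized Hilbert--Schmidt norm of a square matrix is at most its norm on any $\ell_t$, as one sees from its columns or its rows. Also, the mean off-diagonal entry in the $n$th block of $A$ is $O(1/\abs{I_n})$. Hence Lemma~\ref{lem:perm}(ii) gives $\tau(A'^*\Psi^k(A))\to\tau(A')\tau(A)$ for every $A'\in\cL(\ell_{q'})$. That is, $[\Psi^k(A)]\to\tau(A)[1]$ weakly in $H_q$.

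By Mazur's theorem, suitable convex combinations converge in norm, simultaneously for the finitely many $A$. By (C), the corresponding averages bring $AT(e)$ arbitrarily close to $\tau(A)T(e)+\cM(E_0)$.
\end{proof}

\begin{thm}\label{thm:model}
The map $F\mapsto\cM(F)$ is an order isomorphism from the closed $G$-invariant subspaces of $E$ containing $E_0$ onto the submodules of $\cM$ containing $\cM(E_0)$.
\end{thm}

\begin{proof}
It is an order embedding by~\eqref{eq:Phi}. Given a submodule $\cN\supset\cM(E_0)$, the subspace $F=\{e:T(e)\in\cN\}$ is closed and invariant, contains $E_0$, and satisfies $\cM(F)\subset\cN$. Proposition~\ref{prop:average} gives $\Phi(\cN)\subset F$. Then Proposition~\ref{prop:rebuild} gives $\cN\subset\cM(F)$.
\end{proof}

\subsection{Lifting to $\cL(\ell_p,\ell_q)$}

We keep the notation $y_j\in\ell_q$ and $y_j^*\in\ell_{q'}$ for the vectors of Lemma~\ref{lem:key} on the first side. Their counterparts on the second side are denoted by $x_j^*\in\ell_{p'}$ and $x_j\in\ell_p$, in this order. The \emph{level} of $j\in J_n$ is $n$.

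Assign to each $j\in J_n$ a label $\omega_j\in\Omega_n$, using the labels as evenly as possible. For $\omega\in\Omega$ and large $n$, put $J_n(\omega)=\{j\in J_n:\omega_j=\omega|n\}$. A set $\Lambda\subset\bigcup_nJ_n$ is \emph{full} if $\lim_\cU\abs{\Lambda\cap J_n(\omega)}/\abs{J_n(\omega)}=1$ for every $\omega\in\Omega$. Finite intersections of full sets are full. By~\eqref{eq:eps}, a set is full if it omits only $O(\abs{W_n}\vare_n\abs{J_n})$ points of each $J_n$.

\begin{lem}\label{lem:norms}
On either side, in the notation of Lemma~\ref{lem:key}, the following hold.
\begin{enumerate}
\item[(i)] Let $(t,z_j)$ be $(r,y_j)$ or $(r',y_j^*)$. If $A\in\cL(\ell_t)$ is simple and $\vare>0$, then $\norm{Az_j}\leq\norm{[A]}+\vare$ on a full set of $j$.
\item[(ii)] Let $A_1,\dots,A_m\in\cL(\ell_r)$ be simple, and let $\kappa,C,\vare>0$. There is a full set $\Lambda$ such that
\[
\Bignorm{\sum_{j\in F}w_j}\leq\Big(\sum_{j\in F}\norm{w_j}^r\Big)^{\frac1r}+\vare
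\]
whenever $F\subset\Lambda$, $\abs F\leq\kappa$, and each $w_j$ is a combination of the vectors $A_lgy_j$, $l\leq m$, $(j,g)\in\Gamma$, with coefficients bounded by $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $z_j^*$ be the norming functional of $z_j$. For $B\in\cL(\ell_t)$, Lemma~\ref{lem:key}(ii) applied to $B$ or $B^*$ gives $\ip{Bz_j}{z_j^*}=\tau_n(B)+O(\vare_n)$ on a full set. If $t=2$, take $B=A^*A$. Otherwise write $A=\sum_lA_l$, where the $A_l$ are elementary matrices with disjoint supports, and take $B=\hat A_k^*\abs{A_l}$. Then $\ip{Bz_j}{z_j^*}=\ip{\abs{A_lz_j}}{\abs{A_kz_j}^{t-1}}$ and $\tau(B)=\delta_{kl}\norm{[A_l]}^t$. Since $\sum_l\norm{[A_l]}^t=\norm{[A]}^t$, the assertion follows from~\eqref{eq:overlap}.

(ii) If $r\neq2$, we may assume that the $A_l$ are elementary. Remove from $J_n$ the indices that are exceptional in Lemma~\ref{lem:key}(ii) for one of the operators $g^{-1}\hat A_k^*\abs{A_l}$, $g\in W_n$. A full set remains. Let $i\neq j$ lie in it, where $j$ has level $n$ and $i$ has level at most $n$. Then $\ip{\abs{A_lhy_i}}{\abs{A_kgy_j}^{r-1}}=O(\vare_n)$ for all admissible $g,h,k,l$. Hence $\big\lVert\abs{w_i}\wedge\abs{w_j}\big\rVert=O(\abs{W_n}^2\vare_n^{1/r})$. After discarding finitely many levels, the estimate follows from~\eqref{eq:overlap} and~\eqref{eq:eps}. If $r=2$, use the operators $g^{-1}A_k^*A_l$ to get $\ip{w_i}{w_j}=O(\abs{W_n}^2\vare_n)$.
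\end{proof}

The map $\Theta$ below is an operator-valued version of the averaged functionals with which Schlumprecht and Zs\'ak~\cite{sz} separate ideals.

\begin{thm}\label{thm:lift}
There are a closed ideal $\cJ$ of $\cL(\ell_p,\ell_q)$ and a bounded bimodule map $\Theta$ from $\cJ$ onto $\cM$. The ideal $\cJ$ lies in the closed span of the operators that factor through the formal inclusion $\ell_{p_0}\to\ell_{q_0}$.
\end{thm}

\begin{proof}
For $V\in\cL(\ell_p,\ell_q)$, $\omega\in\Omega$, and simple $B\in\cL(\ell_p)$ and $A\in\cL(\ell_{q'})$, put
\[
\ip{\Theta(V)_\omega[B]}{[A]}=\lim_{n\to\cU}\ \ave_{j\in J_n(\omega)}\ip{VBx_j}{Ay_j^*}\ .
\]
By Lemma~\ref{lem:norms}(i), the right-hand side is bounded by $\norm V\norm{[B]}\norm{[A]}$. So $\Theta$ is a well defined contraction into $\ell_\infty(\Omega;\cL(H_p,H_q))$.

By Proposition~\ref{prop:rebuild} and the identity $T(ge)=gT(e)g^{-1}$, the elements
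\[
v=\sum_{l=1}^mA_lT(e_{\delta_l})B_l^*\qquad(A_l,B_l\text{ simple})
\]
form a dense subspace of $\cM$. Fix such a $v$ and $\vare>0$. We shall find an operator $V$, a finite sum of operators factoring through $\ell_{p_0}\to\ell_{q_0}$, such that
\begin{equation}\label{eq:lift}
\norm V\leq\norm v+5\vare\qquad\text{and}\qquad\Theta(AVB)=AvB
\end{equation}
for all $A\in\cL(\ell_q)$ and $B\in\cL(\ell_p)$. This suffices. Indeed, let $\cJ$ be the closed ideal generated by all these $V$. The second condition makes $\Theta$ a bimodule map from $\cJ$ into $\cM$, and the first makes it onto.

For $j\in J_n$ put $c^l_{j,g}=\omega_j(g^{-1},\delta_l|n)$ and
\[
V_j=\sum_{l=1}^m\sum_{g\in W_n}c^l_{j,g}\,(B_lgx_j^*)\otimes(A_lgy_j)\ .
\]
We shall take $V=\sum_{j\in\Lambda}V_j$ for a suitable full set $\Lambda$. By Lemma~\ref{lem:key}(i), this series converges strongly and $V$ has the required factorization.

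We first check that $\norm{V_j}\leq\norm v+2\vare$ on a full set. Fix $\omega$. For large $n$ and $j\in J_n(\omega)$ we have
\[
V_j=\sum_{k=1}^d(Y_kx_j^*)\otimes(X_ky_j)\qquad\text{and}\qquad v_\omega=\sum_{k=1}^d[Y_k]\otimes[X_k]\ ,
\]
where $(X_k,Y_k)$ runs through the finitely many pairs $(\omega(g^{-1},\delta_l)A_lg,\,B_lg)$ with non-zero coefficient. By passing to a finite net, Lemma~\ref{lem:norms}(i) holds uniformly over any bounded set of combinations of the $X_k$, or of the $Y_k$. So, for $j$ in a full set, we may replace first $X_ky_j$ by $[X_k]$ and then, in the adjoint, $Y_kx_j^*$ by $[Y_k]$. Each replacement lowers the operator norm by at most $\vare$. This gives $\norm{V_j}\leq\norm{v_\omega}+2\vare$ for a proportion of $J_n(\omega)$ tending to $1$ along $\cU$, as required.

Next, let $x\in\ell_p$ and $z\in\ell_{q'}$ be unit vectors, and define $\theta<1$ by $\frac1\theta=\frac1{p_0}+\frac1{q_0'}$. By Lemma~\ref{lem:key}(i) and H\"older's inequality, $(\ip{V_jx}z)_j$ is bounded in $\ell_\theta$, uniformly in $x$ and $z$. By~\eqref{eq:flat} there is a $\kappa$, independent of $x$ and $z$, such that all but the $\kappa$ largest terms have absolute sum at most $\vare$.

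Let $\Lambda$ be a full set on which $\norm{V_j}\leq\norm v+2\vare$ and on which Lemma~\ref{lem:norms}(ii) holds for $(A_l)$ and for $(B_l)$, with this $\kappa$ and with $C=\max_l(\norm{A_l}+\norm{B_l})$. Let $F\subset\Lambda$ with $\abs F\leq\kappa$. For suitable $z_j\in\ell_{q'}$ with $\sum_{j\in F}\norm{z_j}^{p'}\leq1$, we have
\[
\Bignorm{\sum_{j\in F}V_jx}\leq\Big(\sum_{j\in F}\norm{V_jx}^p\Big)^{\frac1p}+\vare=\Big\langle x,\sum_{j\in F}V_j^*z_j\Big\rangle+\vare\leq\max_{j\in F}\norm{V_j}+2\vare\ .
\]
Hence $\norm V\leq\norm v+5\vare$.

For the second condition in~\eqref{eq:lift}, the test operators can be absorbed into $A$ and $B$. So it is enough to show that
\begin{equation}\label{eq:goal}
\lim_{n\to\cU}\ \ave_{j\in J_n(\omega)}\ip{AVBx_j}{y_j^*}=\sum_{l=1}^m\sum_{g\in G}\omega(g^{-1},\delta_l)\,\tau(AA_lg)\,\tau(B^*B_lg)\ ,
\end{equation}
since the right-hand side is $\ip{Av_\omega B[1]}{[1]}$. The $l$th part of $\ip{AVBx_j}{y_j^*}$ is
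\[
\sum_{(i,g)\in\Gamma,\ i\in\Lambda}c^l_{i,g}\,a_{i,g}\,b_{i,g}\ ,\qquad a_{i,g}=\ip{AA_lgy_i}{y_j^*}\ ,\quad b_{i,g}=\ip{B^*B_lgx_i^*}{x_j}\ .
\]
By Lemma~\ref{lem:key}(i), $a$ is bounded in $\ell_{q_0'}$ and $b$ is bounded in $\ell_{p_0}$. By Lemma~\ref{lem:key}(ii), for $j\in J_n$ in a full set, all $a_{i,g}$ with $i\neq j$ are $O(\vare_n)$. Since $q_0'<p_0'$, this part of $a$ tends to $0$ in $\ell_{p_0'}$. So the terms with $i\neq j$ are negligible. For $j\in\Lambda\cap J_n(\omega)$ there are at most $\abs{\supp\omega}$ non-zero terms with $i=j$. By Lemma~\ref{lem:key}(ii) on both sides, they produce the right-hand side of~\eqref{eq:goal}.
\end{proof}

\subsection{Invariant subspace lattices}

It remains to replace arbitrary operators by isometries. The kernel used for this is an operator-valued form of the multiplicative kernels on trees familiar from harmonic analysis on free groups.

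\begin{lem}\label{lem:isom}
Let $X$ have density at most $\cont$, and let $\cA\subset\cL(X)$. Then $\Lat\cA$ is isomorphic to $\Lat\mathcal G$ for a group $\mathcal G$ of at most $\cont$ surjective isometries of a Banach space $Z$ of density at most $\cont$.
\end{lem}

\begin{proof}
For each pair $(x,y)$ with $y\in\cA x$, keep one operator of $\cA$ mapping $x$ to $y$. This does not change $\Lat\cA$. So we may assume that $1\leq\abs\cA\leq\cont$, and also that $\norm a\leq\frac12$ for all $a\in\cA$.

Let $\bt$ be the Cayley tree of the free product of groups of order two indexed by $\cA\times\mathbb Z$, and let $o$ be its identity vertex. Label each edge of type $(a,i)$ by $a$. For vertices $u,v$, let $\phi(u,v)=a_1\cdots a_d$ be the product of the labels along the path from $u$ to $v$. Put $k_vx=(\phi(u,v)x)_u\in\ell_\infty(\bt;X)$. For $Y\in\Lat\cA$, let $Z(Y)$ be the closed span of the $k_vy$ with $v\in\bt$ and $y\in Y$, and put $Z=Z(X)$. Let $\mathcal G$ be generated by the left translations and the automorphism $\vartheta$ induced by $(a,i)\mapsto(a,i+1)$. It acts isometrically on $Z$, with $gk_v=k_{gv}$. The set of values of the functions in $Z(Y)$ is $Y$. So $Y\mapsto Z(Y)$ is an order embedding into $\Lat\mathcal G$.

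We claim that every $\xi\in Z$ with values in $Y$ lies in $Z(Y)$. For a finite subtree $F\ni o$ put $(R_F\xi)(u)=\phi(u,u_F)\xi(u_F)$, where $u_F$ is the vertex of $F$ nearest to $u$. The contraction $R_F$ fixes $k_vx$ for $v\in F$, so $R_F\xi\to\xi$. We have $R_{\{o\}}\xi=k_o\xi(o)$. If $F'=F\cup\{v\}$, with $v$ joined to $u\in F$ by an edge labelled $a$, then
\[
R_{F'}\xi-R_F\xi=k_vy-k_uay\ ,\qquad\text{where }y=(1-a^2)^{-1}\big(\xi(v)-a\xi(u)\big)\in Y\ .
\]
The claim follows by induction.

Now let $Z'\in\Lat\mathcal G$ and $Y=\{x:k_ox\in Z'\}$. Then $k_vY\subset Z'$ for all $v$. Given $u$ and $v$, the path from $u$ to $\vartheta^iv$ passes through $o$ for all but at most one $i$. Hence $\frac1m\sum_{i=1}^m\vartheta^i\xi\to k_o\xi(o)$ for all $\xi\in Z$. By translation, all values of all $\xi\in Z'$ therefore lie in $Y$. Applying this to the functions $k_vy$ shows that $Y\in\Lat\cA$. By the claim, $Z'=Z(Y)$.
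\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Necessity was noted in the Introduction. For the converse, suppose first that $p<2$. Given $\cA$, take $Z$ and $\mathcal G$ from Lemma~\ref{lem:isom}. Let $G$ act on $Z$ so that the generators in $\Delta_0$ act trivially and the others run through $\mathcal G$. Let $(z_\delta)_{\delta\in\Delta}$ be dense in the unit ball of $Z$. Then $ge_\delta\mapsto gz_\delta$ defines an equivariant quotient map $E\to Z$, whose kernel $F$ contains $E_0$.

So $\Lat\cA$ is isomorphic to the lattice of closed invariant subspaces of $E$ containing $F$. By Theorems~\ref{thm:model} and~\ref{thm:lift}, this is isomorphic to the interval $[\Theta^{-1}(\cM(F)),\cJ]$ of closed ideals of $\cL(\ell_p,\ell_q)$. The lower end is non-zero because $F\neq\{0\}$, and $\cJ\subset\fss$. Now use Section~\ref{sub:ideals}.

If $p\geq2$, then $q'<2$ and $q'<p'$. Apply the above to $\cL(\ell_{q'},\ell_{p'})$ and take adjoints. The resulting interval again lies in $\fss$, because the adjoint of a formal inclusion is a formal inclusion.
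\end{proof}

\subsection{Algebraic lattices}

For Theorem~\ref{B} we need to represent algebraic lattices in the form $\Lat\cA$. We do this by repeated free amalgamation, in the manner of the Gr\"atzer--Schmidt theorem on congruence lattices~\cite{gs,pudlak}. The additional difficulty is that completion might create new invariant subspaces. The notation of this subsection is independent of the preceding ones.

Fix a join-semilattice $P$ with $0$, where $\abs P\leq\cont$. A \emph{$P$-space} is a Banach space $X$ with an increasing family of closed subspaces $(X_a)_{a\in P}$ such that $X_0=\{0\}$. For an ideal $Q$ of $P$, let $X_Q$ be the closure of $\bigcup_{a\in Q}X_a$. The \emph{type} of $x\in X$ is the ideal
\[
\tp(x)=\Big\{b\in P:\ \inf_{a\not\geq b}\dist(x,X_a)>0\Big\}\qquad(\inf\emptyset=\infty)\ .
\]
If $x\in X_Q$, then $\tp(x)\subset Q$. We call $X$ \emph{regular} if $x\in X_{\tp(x)}$ for all $x$. An example is $X^{(0)}=\ell_1(P\setminus\{0\})$, with $X^{(0)}_a$ spanned by the unit vectors $e_b$, $b\leq a$. There, $\tp(x)$ is the ideal generated by $\supp x$.

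Let $\bt$ be a tree with root $o$, in which every node $t\neq o$ has a parent $t^-$ and finitely many ancestors. Suppose that each node $t$ carries a regular $P$-space $Y^t$. For $t\neq o$, suppose we are given $b_t\in P\setminus\{0\}$, $\delta_t\in(0,1]$, $x_t\in Y^t$ and $y_t\in Y^{t^-}_{b_t}$ with
\begin{equation}\label{eq:tree}
\norm{y_t}\leq\tfrac14\qquad\text{and}\qquad\dist(x_t,Y^t_a)\geq1\quad\text{for all }a\not\geq b_t\ .
\end{equation}
Let $i_t$ be the inclusion of $Y^t$ in the algebraic direct sum of these spaces. Give the sum the largest seminorm for which all $i_t$ are contractions and $\norm{i_tx_t-i_{t^-}y_t}\leq\delta_t$ for $t\neq o$. Its completion $X$ is the \emph{amalgam}. We let $X_a$ be the closed span of the spaces $i_tY^t_a$.

\begin{lem}\label{lem:amalgam}
The amalgam is regular, and $\tp(z)\subset\tp(i_oz)$ for all $z\in Y^o$.
\end{lem}

\begin{proof}
For $t\neq o$ choose a functional $f_t$ with $f_t(x_t)=1$ and $\norm{f_t}=1/\norm{x_t}\leq1$. Then $\abs z_t=\norm{z-f_t(z)x_t}+\delta_t\abs{f_t(z)}$ is an equivalent norm on $Y^t$, and $\abs z_t\leq3\norm z$. At the root put $f_o=0$ and $\abs z_o=\norm z$. For a finite sum $\xi=\sum i_tz_t$, define coordinates recursively, working towards the root:
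\[
\xi_t=z_t+\sum_{s^-=t}\lambda_s(\xi)y_s\ ,\qquad\text{where }\lambda_s(\xi)=f_s(\xi_s)\ .
\]
The sum $\sum_s\abs{\xi_s}_s$ is at most $4\norm z$ for $\xi=i_tz$, and equals $\delta_t$ for $\xi=i_tx_t-i_{t^-}y_t$. So it is at most $4\norm\xi$ in general. Also
\begin{equation}\label{eq:expand}
\xi=i_o\xi_o+\sum_{t\neq o}\big(i_t\xi_t-\lambda_t(\xi)\,i_{t^-}y_t\big)\ ,
\end{equation}
and the $t$th term has norm at most $\abs{\xi_t}_t$. Thus the coordinates extend continuously to $X$, and~\eqref{eq:expand} converges absolutely for all $\xi\in X$.

Define seminorms $\nu_t(\xi)=\sum_s4^{-d(s,t)}\abs{\xi_s}_s$, where $s$ runs over $t$ and its descendants and $d$ is the distance in the tree. Then $\sum_t\nu_t(\xi)\leq6\norm\xi$. We claim that every $\xi\in X_a$ satisfies
\begin{equation}\label{eq:member}
\xi_t-\sum_{s^-=t,\ b_s\not\leq a}\lambda_s(\xi)y_s\in Y^t_a\quad\text{for all }t\ ,\qquad\abs{\lambda_t(\xi)}\leq\nu_t(\xi)\quad\text{if }b_t\not\leq a\ .
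\end{equation}
For finite sums with all $z_t\in Y^t_a$, the first assertion is immediate. The second follows by induction towards the root, since~\eqref{eq:tree} gives
\[
\abs{\lambda_t(\xi)}\leq\abs{\xi_t}_t+\dist(\xi_t,Y^t_a)\leq\abs{\xi_t}_t+\frac14\sum_{s^-=t,\ b_s\not\leq a}\abs{\lambda_s(\xi)}\ .
\]
The second assertion passes to the closure. It makes the sum in the first continuous on $X_a$, so the first passes to the closure as well.

Now fix $\xi\in X$. Call $t\neq o$ \emph{heavy} if $\abs{\lambda_t(\xi)}>\nu_t(\xi)$, and \emph{light} otherwise. Heaviness is an open condition on $\xi$, so~\eqref{eq:member} shows that $b_t\in\tp(\xi)$ for heavy $t$. For every $t$ put
\[
w_t=\xi_t-\sum_{s^-=t,\ s\text{ light}}\lambda_s(\xi)y_s\ .
\]
We show that $\tp(w_t)\subset\tp(\xi)$. If $b\notin\tp(\xi)$, there are $a_n\not\geq b$ and $\xi^n\in X_{a_n}$ with $\xi^n\to\xi$. By~\eqref{eq:member},
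\[
\dist(w_t,Y^t_{a_n})\leq\norm{\xi_t-\xi^n_t}+\sum_{s^-=t,\ b_s\not\leq a_n}\big\lvert\mathbf 1_{\{s\text{ light}\}}\lambda_s(\xi)-\lambda_s(\xi^n)\big\rvert\ .
\]
For fixed $s$ the summand tends to $0$, as a heavy $s$ is absent for large $n$. Each summand is at most $2\nu_s(\xi)+\nu_s(\xi^n-\xi)$. So the sum tends to $0$, and $b\notin\tp(w_t)$.

Put $Q=\tp(\xi)$. Since $Y^t$ is regular, $i_tw_t\in X_Q$ for all $t$. Also $i_{t^-}y_t\in X_Q$ for heavy $t$. Modulo $X_Q$, the series~\eqref{eq:expand} therefore reduces to the absolutely summable terms $\pm\lambda_s(\xi)i_{s^-}y_s$ with $s$ light. Each occurs once with each sign, so $\xi\in X_Q$. Finally, $w_o=z$ when $\xi=i_oz$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (i) follows from Theorem~\ref{A}, applied to the left and right multiplications of the algebra.

For (ii), we define trees $\bt_0\subset\bt_1\subset\cdots$ and their amalgams $X^{(N)}$ recursively. The root carries $X^{(0)}$. Each node $s$ of $\bt_N$ has one child $t$ for every tuple $(n,x,b,\delta,y)$ in which $n<N$ and the choices
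\[
Y^t=X^{(n)}\ ,\qquad(x_t,b_t,\delta_t,y_t)=(x,b,\delta,y)
\]
satisfy the requirements above. In particular $y\in Y^s_b$, and~\eqref{eq:tree} holds. Let $X$ be the amalgam of $\bt=\bigcup_N\bt_N$. All these spaces have density at most $\cont$, and are regular by Lemma~\ref{lem:amalgam}. The natural maps $\pi_n\colon X^{(n)}\to X$ are contractions sending $X^{(n)}_a$ into $X_a$, and their ranges have dense union.

Let $\cA$ consist of the operators on $X$ that leave every $X_a$ invariant. We claim that if $Y^t=X^{(n)}$, then there is a contraction $U_t\in\cA$ with $U_t\pi_n=i_t$. For $s\in\bt_n$ put $U_ti_s=i_ti_s^{(n)}$, where $i_s^{(n)}\colon Y^s\to X^{(n)}$ is the canonical map. Suppose $u\notin\bt_n$ is the child of some $s\in\bt_n$, with tuple $(k,x,b,\delta,y)$. Match $u$ with the child of $t$ with tuple $(k,x,b,\delta,i_s^{(n)}y)$, and match their descendants by equality of tuples. Matched nodes $u$ and $u'$ carry the same space, and we put $U_ti_u=i_{u'}$. This map respects all the constraints defining the norm, which proves the claim.

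Let $F\in\Lat\cA$, $\xi\in F$ and $0\neq b\in\tp(\xi)$. We show that $X_b\subset F$. After scaling, $\dist(\xi,X_a)\geq2$ for all $a\not\geq b$. Let $s\in\bt$, let $y\in Y^s_b$ with $\norm y\leq\frac14$, and let $0<\delta<1$. Choose $n$ and $x\in X^{(n)}$ with $\norm{\pi_nx-\xi}<\delta$. Then $(n,x,b,\delta,y)$ defines a child $t$ of $s$, and
\[
\norm{U_t\xi-i_sy}\leq\delta+\norm{i_tx-i_sy}\leq2\delta\ .
\]
Hence $i_sy\in F$, and so $X_b\subset F$.

Now put $Q=\{b:X_b\subset F\}$. For non-zero $b,c\in Q$, the vector $i_o(e_b+e_c)$ lies in $F$, and its type contains $b\vee c$. So $Q$ is an ideal. It contains the type of every $\xi\in F$, so $F=X_Q$ by regularity. Conversely, every $X_Q$ is invariant, and $i_oe_b\in X_Q$ if and only if $b\in Q$. Thus $\Lat\cA$ is isomorphic to the lattice of ideals of $P$, and Theorem~\ref{A} gives (ii).

For the final assertion, adjoin a least element to the given lattice and embed it in its lattice of ideals.
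\end{proof}

\begin{cor}\label{cor:Lp}
Suppose that $X$ contains a complemented copy of $\ell_p\oplus\ell_q$ for some $1<p<q<\infty$, as $L_r[0,1]$ does for $1<r\neq2<\infty$. Then every lattice in Theorem~\ref{A} is a homomorphic image of an interval of closed ideals of $\cL(X)$. An identity that holds in the lattice of closed ideals of $\cL(X)$ holds in all lattices.
\end{cor}

\begin{proof}
Let $R$ be a projection onto the copy. The map $\cJ\mapsto R\cJ R=\cJ\cap R\cL(X)R$ preserves intersections and closed sums. It maps onto the closed ideals of $R\cL(X)R\cong\cL(\ell_p\oplus\ell_q)$, and passing to the generated closed ideal of $\cL(X)$ is an increasing right inverse. This proves the first statement. Identities pass to homomorphic images and to sublattices. So the second follows from Theorem~\ref{B}, applied to the free lattice on countably many generators.
\end{proof}

\section{Open problems}\label{sec:problems}

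Our vectors overlap heavily on both sides, and this needs $1<p$ and $q<\infty$.

\begin{problem}
Does Theorem~\ref{A} hold for $\ell_1\oplus\ell_q$ and for $\ell_p\oplus c_0$?
\end{problem}

For $L_p$ we obtain only homomorphic images of intervals. We lack a version of Lemma~\ref{lem:approx} for operators from $\ell_2$ into $L_p$.

\begin{problem}
Is every finite lattice an interval of closed ideals of $\cL(L_p)$ for $p\neq2$?
\end{problem}

Theorem~\ref{A} describes the intervals up to isomorphism, but not how they fit together. By Theorem~\ref{B}, the ideal lattices for any two pairs of exponents are isomorphic to intervals of each other.

\begin{problem}
For which pairs $(p,q)$ and $(r,s)$ are the lattices of closed ideals of $\cL(\ell_p\oplus\ell_q)$ and $\cL(\ell_r\oplus\ell_s)$ isomorphic?
\end{problem}

\end{document}
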